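# Addition Spectra of Large Quantum Dots and the Energy of the Bulk Electron Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the addition energy of a large parabolic quantum dot in a magnetic field, with an error that tends to zero at fixed central density. It equals the electrostatic chemical potential plus the exact energy per particle of the bulk electron gas at the density of the center of the dot. The result is proved for the full Coulomb Hamiltonian, including spin and Landau level mixing. It holds for each addition line, with no averaging over the electron number and no assumption about the bulk ground state. Any cusp of the bulk energy, integer or fractional, therefore appears with the same strength in the limiting addition spectrum.

---

Single-electron spectroscopy of a quantum dot [1] measures $\mu_N=E_N-E_{N-1}$, the difference of consecutive ground state energies. Yang, MacDonald and Johnson [2] computed it for a few electrons in the lowest Landau level. They explained its trend by a uniformly charged disk, which gives a field-independent $\mu_N\propto N^{2/3}$, and they linked part of the remaining structure to bulk quantum Hall states. Larger dots have been treated by electrostatic and local density approximations [3–5]. On the rigorous side, Lieb, Solovej and Yngvason [6] obtained the leading term of $E_N$, and Petrache and Serfaty [7] obtained the next term for classical point charges. The local density approximation has also been justified in three dimensions [8]. These theorems concern total energies, and their errors far exceed the correlation energy of one electron. They cannot be differenced in $N$, since $E_N$ has shell oscillations [5] and is not known to be convex. We know of no earlier controlled calculation of the correlation part of $\mu_N$ for a large dot.

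In this Letter we give such a calculation. We first prove a two-term expansion of $E_N$. We then compare dots whose electron numbers differ by a bounded amount, by pushing the electrons outward with an area-preserving flow and filling the opening with bulk electron gas.

We set $\hbar=m^*=e^2/\epsilon=1$ and measure the perpendicular field $B\ge0$ by its cyclotron frequency. The Hamiltonian for spin-$\frac12$ fermions in the plane is

$$H=\sum_j\left(t_j+\tfrac12\Omega^2|x_j|^2\right)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad t=\tfrac12\Pi^2-\tfrac12B+E_Z(\tfrac12-s_z),\tag{1}$$

where $\Pi=-i\nabla+\frac12Bx^\perp$. The Zeeman energy $E_Z\ge0$ is independent of $B$, so tilted fields are included. Note that $t\ge0$. The known electrostatic density [5,6] vanishes for $|x|>R$ and is otherwise

$$b(x)=\rho_0\sqrt{1-|x|^2/R^2},\qquad R^3=\frac{3\pi N}{4\Omega^2},\qquad \rho_0=\frac{3N}{2\pi R^2}.\tag{2}$$

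Its chemical potential is $\mu_N^{\rm el}=\Omega^2R^2$. Let $f(\rho)$ be the ground state energy per area of neutral jellium with kinetic energy $t$ and density $\rho$. Let $e(\rho)=f(\rho)/\rho$ be its energy per electron.

Our result is the following. *Fix $B$ and $E_Z$. As $N\to\infty$, uniformly for $\rho_0$ in compact subsets of $(0,\infty)$,*

$$\mu_N=\left(\tfrac{3\pi}{4}\,\Omega N\right)^{2/3}+e(\rho_0)+o(1),\tag{3}$$

$$E_N=\tfrac35N\mu_N^{\rm el}+\int f(b(x))\,dx+o(N).\tag{4}$$

The first term of Eq. (3) is of order $N^{1/2}$ in this limit. The second is of order one and carries the field dependence.

A simple picture suggests Eq. (3). At fixed $\Omega$, $b^2$ is linear in $|x|^2$ with a slope independent of $N$. A slightly larger dot is thus the old dot pushed outward without compression, with a new patch of density $\rho_0$ at its center. Formal differentiation of Eq. (4), as in local density theory, gives the same answer. Neither argument controls an individual $\mu_N$. The proof has six steps.

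We begin with notation and two tools. It suffices to treat sequences with $\rho_0\to\rho_*>0$, so that $R^2$ is comparable to $N$. Constants $c,C>0$ do not depend on $N$. Write $d=|x-y|$, $U[\beta]=|x|^{-1}*\beta$ and $D[\beta]=\frac12\int\beta U[\beta]$. A state has one-body density matrix $\gamma$, density $\rho$, pair density $\rho^{(2)}$ and truncated pair density $\rho^T=\rho^{(2)}-\rho\otimes\rho$. We use the Lieb–Thirring and Hardy–Littlewood–Sobolev inequalities [9] in the forms

$$\int\rho^2\le C\,{\rm Tr}\,\Pi^2\gamma,\qquad c\,\|U[\beta]\|_4^2\le D[\beta]\le C\|\beta\|_{4/3}^2 .$$

The unit charge $\omega=(2\pi R\sqrt{R^2-|x|^2})^{-1}$ on a conducting disk has potential $U[\omega]=(\pi/2-\theta)/R$. Here $\theta=\arccos(R/|x|)$ outside the disk and $\theta=0$ inside. Since $\partial b/\partial N=\omega$ at fixed $\Omega$, integration over $N$ gives

$$\tfrac12\Omega^2|x|^2+U[b]=\mu_N^{\rm el}+\zeta,\qquad \zeta=\frac{4\Omega^2|x|^2}{\pi}\int_0^\theta s\sin s\cos s\,ds .\tag{5}$$

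Hence $\zeta\ge cR\theta^3$ and $\nabla\zeta=(\pi\rho_0/R)(\theta+\sin\theta\cos\theta)\,x$.

Let $q=\sum_j\delta_{x_j}-b$, and define

$$Q[K]=\tfrac12\Big\langle\iint_{x\ne y}K(x,y)\,q(dx)\,q(dy)\Big\rangle,\qquad \phi=U[\rho-b].$$

Then $Q[1/d]=\frac12\iint\rho^T/d+D[\rho-b]$. For a state with any number $\hat N$ of electrons,

$$\langle H-\mu_N^{\rm el}\hat N\rangle=J-D[b],\qquad J={\rm Tr}\,t\gamma+Q[1/d]+\int\zeta\rho .\tag{6}$$

The first tool is a splitting of the interaction [10]. Let $g=g_0*g_0$, with $g_0\ge0$ smooth, radial and supported in $|x|\le\frac12$. Normalize it by $\int_0^\infty g(s)\,ds=1$, and put

$$u_L(x)=\int_0^Lg(|x|/r)\,r^{-2}dr,\qquad v_L(x)=|x|^{-1}-u_L(x).$$

Both functions and their Fourier transforms are nonnegative. The first has range $L$ and integral $\hat u_L(0)=CL$, and it exceeds $1/(2|x|)$ for $|x|\le cL$. The second is smooth, with $v_L\le C/L$ and $\hat v_L(k)\ge c/|k|$ for $|k|\le c/L$.

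The second tool, which we call gluing, is a form of Fock space localization [11]. All our states conserve particle number. Take states with field operators $a_j$, and one-body operators $O_j$ with $\sum O_jO_j^*\le1$. In their fermionic product, put $a(\psi)=\sum_ja_j(O_j^*\psi)$, including a vacuum factor with $O_0=(1-\sum O_jO_j^*)^{1/2}$. These fields obey the anticommutation relations and so define a state.

The glued state has $\gamma=\sum\gamma_j$, where $\gamma_j$ belongs to the piece obtained by using $O_j$ alone. Its truncated pair density is $\sum_j\rho_j^T-\sum_{i\ne j}{\rm tr}_{\rm spin}\,\gamma_i(x,y)\gamma_j(y,x)$. Since ${\rm Tr}\,e^{ikx}\gamma_ie^{-ikx}\gamma_j\ge0$,

$$\iint v(x-y)\,\rho^T\le\sum_j\iint v(x-y)\,\rho_j^T\qquad\text{whenever }\hat v\ge0.\tag{7}$$

We call the choice $O=\sqrt\xi$, with $0\le\xi\le1$, thinning by $\xi$. It multiplies $\rho$ by $\xi$ and $\rho^{(2)}$ by $\xi\otimes\xi$. Our cutoffs always have smooth square roots. If $\xi$ varies on a scale $\lambda$, integration by parts shows that thinning weights the kinetic energy density by $\xi$, with total error at most $C\lambda^{-2}\int_{{\rm supp}\nabla\xi}\rho$.

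The first step is to construct the bulk energy. Call a locally normal state of the infinite system homogeneous if it is invariant under magnetic translations. Let $T\ge0$ be its kinetic energy per area, and define

$$W_L=\tfrac12\int u_L(x)\rho^T(x,0)\,dx,\qquad f_L(\rho)=\inf\,(T+W_L).$$

The infimum is over homogeneous states of density $\rho$. Let $S\ge0$ be the structure factor, the Fourier transform of $\rho\,\delta+\rho^T$. For $r\le L$,

$$W_L-W_r\ge\frac1{8\pi^2}\int(\hat u_L-\hat u_r)\,dS-\frac{C\rho}r\ge-\frac{C\rho}r .\tag{8}$$

Also $W_r\ge-Cr\rho^2$. Taking $r=\min(L,\rho^{-1/2})$ gives $W_L\ge-C\rho^{3/2}$. The ideal gas has $T\le\pi\rho^2$ and $W_L\le0$. Thus $f_L$ is bounded, and by Eq. (8) it converges as $L\to\infty$. We call the limit $f$ and identify it with the jellium energy below.

Glue a homogeneous state thinned by a constant $1-s$ to an ideal gas of density $\rho'$ thinned by $s$. This gives

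$$f_L((1-s)\rho+s\rho')\le f_L(\rho)+Cs\rho^{3/2}+\pi s\rho'^2 .$$

The choices $\rho'=0$ and $\rho'=\rho+1$ show that the $f_L$ are locally Lipschitz, uniformly in $L$. So $f$ is locally Lipschitz and the convergence is locally uniform.

Now let $\xi(x)=\xi_1(x/\lambda)$, with a fixed compactly supported profile $\xi_1$. We claim that some homogeneous state of density $\rho$, thinned by $\xi$, satisfies

$${\rm Tr}\,t\gamma+\tfrac12\iint\frac{\rho^T}d\le f(\rho)\int\xi+C\int\xi(1-\xi)+o(\lambda^2),\tag{9}$$

uniformly for bounded $\rho$, with $C$ independent of the profile. We call this thinned state a block.

Choose a state with $T+W_\lambda\le f_\lambda+1/\lambda$. By Eq. (8), $W_1$ is bounded, and hence so is the mean square number of electrons in a unit square. The Fourier transform of $(1+k^2)^{-3/2}$ is a multiple of $e^{-|x|}$, so $\int(1+|k|)^{-3}dS\le C$.

After thinning, $\frac12\rho^T(x,0)$ is integrated against

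$$\frac1{|x|}\int\xi(y)\xi(y+x)\,dy=u_\lambda(x)\int\xi^2+\lambda K_1(x/\lambda).$$

The function $K_1$ has compact support. Up to a smooth term, it is $|x|^{-1}$ times a smooth function vanishing to second order at the origin. Therefore $|\hat K_1|\le C(1+|k|)^{-3}$, and its contribution is at most $C\lambda^2\int\lambda(1+\lambda|k|)^{-3}dS+C\lambda$.

Fix $L\le\lambda/2$. For $|k|\le c/L$ the integrand is at most $C(\hat u_\lambda-\hat u_L)$, whose integral is at most $C(f_\lambda-f_L+C/L)$ by Eq. (8). The rest of the integral is at most $C_L\lambda^{-2}$. Letting $\lambda\to\infty$ and then $L\to\infty$ shows that $K_1$ contributes $o(\lambda^2)$. What remains is $T\int\xi+W_\lambda\int\xi^2+O(1)$. Since $W_\lambda$ is bounded, Eq. (9) follows.

The second step is the expansion (4). Put

$$P_L=\tfrac12\iint u_L\rho^{(2)},\qquad S_N(k)=\langle|\hat q(k)|^2\rangle,\qquad \mathcal V_L=\frac1{8\pi^2}\int\hat v_LS_N\,dk .$$

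All three are nonnegative, and

$$Q[1/d]=P_L+\mathcal V_L-\int(u_L*b)(\rho-\tfrac12b)-\tfrac12v_L(0)\langle\hat N\rangle .\tag{10}$$

Taking $L=1$ gives $J\ge-C\langle\hat N\rangle$ for every state. If $J\le CN$ and $\hat N\le2N$, then ${\rm Tr}\,t\gamma$, $P_1$, $\mathcal V_1$ and $\int\zeta\rho$ are all $O(N)$. With $N_\square$ the number of electrons in a unit lattice square, it follows that

$$\sum_\square\langle N_\square^2\rangle+\|\rho\|_2^2+D[\rho-b]+\|\phi\|_4^2+\|\nabla\phi\|_2^2\le CN.\tag{11}$$

Here we used $D[\rho-b]\le\mathcal V_1+C\|\rho-b\|_2^2$ and $\|\nabla U[\beta]\|_2=2\pi\|\beta\|_2$.

For the upper bound, take a periodic partition of unity $\xi_j$ with centers $a_j$, fixed spacing $\lambda$, and $\int\xi_j(1-\xi_j)\le\eta\lambda^2$. Keep the members supported in the disk, and glue blocks of densities $(1+N^{-1/3})b(a_j)$. The resulting density differs from $(1+N^{-1/3})b$ by a bounded function of $L^1$ norm $O(R)$, so $D[\rho-b]=O(N^{5/6})$. For large $\lambda$ and $N$, Eqs. (7) and (9) give $J\le\int f(b)+C\eta N$.

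The electron number has mean $N+N^{2/3}+O(R)$. Its variance is $O(N)$, by Eq. (7) with $v=1$. Chebyshev's inequality and $J\ge-C\langle\hat N\rangle$ then show that some sector with $N\le n\le N+2N^{2/3}$ obeys the same energy bound, up to $o(N)$.

Trace out $n-N$ electrons from this sector, and put $s=N/n$. The one-body terms are multiplied by $s$. The term $Q=Q[1/d]$ becomes at most

$$s^2Q-s(1-s)\int b\phi+(1-s)^2D[b].$$

Here $1-s=O(N^{-1/3})$, $D[b]=O(N^{3/2})$, and $\int b\phi=O(N^{5/4})$ by Eq. (11). The cost is $o(N)$. Since $\eta$ is arbitrary, the $N$-electron ground state has $J\le\int f(b)+o(N)$.

From now on, expectations refer to an $N$-electron ground state $\Psi$. By Eq. (11), $\rho(Rx)-b(Rx)$ tends weakly to zero. No mass escapes, because $\rho$ and $b$ have the same integral.

Call $w$ a weight if $|\partial^\alpha w|\le C_\alpha R^{-|\alpha|}$ for all $\alpha$. For a real matrix $G$ of determinant one, let $\tau_G$ be the energy density of $t$ with $|\Pi\Psi|^2$ replaced by $|G^{-\mathsf T}\Pi\Psi|^2$. Let

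$$P_{w,L}(G)=\tfrac12\iint w(x)\,u_L(G(x-y))\,\rho^{(2)}.$$

For $w\ge0$ and fixed $L$ and $G$, we claim that

$$\int w\tau_G+P_{w,L}(G)-\tfrac12\hat u_L(0)\int wb^2\ge\int wf_L(b)-o(N).\tag{12}$$

Add $B\rho/2$ to $\tau_G$ to make it nonnegative, and cover the disk by a grid of squares of side $\eta R$. Thin $\Psi$ to one square, using a cutoff of scale $\sqrt R$ that vanishes within $\sqrt R$ of the boundary. Apply the map $x\mapsto Gx$, which preserves the magnetic field. Repeat the result periodically by magnetic translations, and average over translations.

The copies do not interact through $u_L$. We obtain a homogeneous state whose density is the mean of $b$ over the square, up to $o(1)$. Its kinetic and pair energies per cell do not exceed those of the original square by more than $o(N)$. Apply the definition of $f_L$, sum over squares with the weight, and let $\eta\to0$. This proves Eq. (12).

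With $w=1$ and $G=1$, Eqs. (10) and (12) give

$$J\ge\int f_L(b)+\mathcal V_L+\int\zeta\rho-CN/L-o(N).$$

Together with the upper bound, this proves Eq. (4), because $D[b]=\frac25N\mu_N^{\rm el}$. Both bounds also apply to a constant background in a square with hard walls, with $\zeta=0$. So $f$ is the usual thermodynamic limit of neutral jellium.

The two bounds also show that little energy resides in long wavelengths. Define

$$\Sigma_L=\int\frac{S_N(k)\,dk}{|k|(1+L|k|)^3}+\int\zeta\rho .$$

Then

$$\Sigma_1\le CN,\qquad \lim_{L\to\infty}\limsup_{N\to\infty}\Sigma_L/N=0.\tag{13}$$

For the first statement, use $\mathcal V_1$ at small $k$, and the kernel $e^{-d}$ with Eq. (11) at large $k$. For the second, split the integral at $|k|=c/r$, where $1\le r\le L$. This gives $\Sigma_L\le C(\mathcal V_r+\int\zeta\rho)+C(r/L)^3\Sigma_1$. Let $N$, $L$ and $r$ tend to infinity in that order.

The third step is to determine the local energy and shear stress. Say that a kernel has size $\Lambda$ at scale $\lambda$ if it equals $K'+K''$, where $|K'|\le\Lambda/d$ everywhere and, for $|\alpha|\le4$,

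$$|\partial^\alpha K'|\le\frac{\Lambda}{d^{1+|\alpha|}}\quad(d\le8R),\qquad |\partial^\alpha K''|\le\frac{\Lambda\,(1+d/\lambda)^{-3/2}}{d\,\min(d,\lambda)^{|\alpha|}} .$$

The scale is irrelevant if $K''=0$. For $1\le L\le\lambda$, such a kernel satisfies

$$|Q[K]|\le C_LN\sup_{d\le2L}\big(d\,|K|\big)+C\Lambda\Sigma_L .\tag{14}$$

To prove this, cut $K$ smoothly in $d$. The part with $d\le2L$ is bounded in absolute value using $P_1=O(N)$ and Eq. (11). In the part of $K'$ with $d\ge4R$, one of the two points is an electron at $|x|\ge2R$, where $\zeta\ge cR$. That part contributes at most $C\Lambda\int\zeta\rho$.

Cut the rest into dyadic pieces with $d\sim r\ge L$, keeping the tail $d\gtrsim\lambda$ of $K''$ as a single piece with $r\sim\lambda$. Each piece obeys $|\partial^\alpha K_r|\le C\Lambda r^{-1-|\alpha|}(1+d/r)^{-5/2}$. Write $q=(1-r^2\nabla^2)q_r$, integrate by parts in both variables, and apply the Schur test. The result is

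$$|Q[K_r]|\le C\Lambda r\int S_N(k)(1+r^2k^2)^{-2}dk .$$

Summing over $r$ proves Eq. (14).

For a weight $w$, put $\mathcal E_w(G)=\int w\tau_G+Q[w(x)/|G(x-y)|]$. The kernel $w(x)v_L(G(x-y))$ has bounded size and is $O(1/L)$. Apply Eq. (14) to it with a cutoff length much smaller than $L$. By Eq. (13), its contribution divided by $N$ vanishes as $N\to\infty$ and then $L\to\infty$. The remaining part of $\mathcal E_w(G)$ is the left side of Eq. (12), up to $o(N)$. Hence $\mathcal E_w(G)\ge\int wf(b)-o(N)$ for $w\ge0$.

For $0\le w\le1$, apply this to $w$ and $1-w$. Their energies at $G=1$ sum to at most $\int f(b)+o(N)$, so both bounds are saturated. By Eq. (14) with $L=1$, the first two derivatives of $\mathcal E_w(G)$ are $O(N)$ on compact sets of $G$. Since $G=1$ minimizes $\mathcal E_w$ up to $o(N)$, Taylor's formula gives

$$\mathcal E_w(1)=\int wf(b)+o(N),\qquad \frac d{ds}\mathcal E_w(e^{s\Theta})\Big|_{s=0}=o(N)\quad\text{if }{\rm tr}\,\Theta=0.\tag{15}$$

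By linearity this holds for all weights.

We also need a local bound of Lieb–Oxford type. Let $w\ge0$ and write $1/d=u_r+(u_L-u_r)+v_L$. In the middle term, replacing $w(x)$ by $\sqrt{w(x)w(y)}$ costs $o(N)$ and makes the kernel positive definite. Subtracting its diagonal and letting $L\to\infty$ gives, for each fixed $r>0$,

$$Q[w(x)/d]\ge P_{w,r}(1)-C\int w\,(b/r+rb^2)-o(N).$$

By Eq. (15) and $\tau_1\ge-B\rho/2$, the left side is at most $C\int wb+o(N)$. If $b\le\rho_1$ on the support of $w$, we conclude that

$$Q[w(x)/d]\ge-C\sqrt{\rho_1}\int wb-o(N),\qquad P_{w,r}(1)\le C_r\int wb+o(N).\tag{16}$$

The constants do not depend on $w$.

The fourth step is to remove or insert one electron. Call a probability density $\sigma$ a probe if $R^2\sigma$ is a weight supported in $|x|\le(1-c)R$ for some $c>0$. Let $\rho_1\le2\rho_*$ be a constant that bounds $b$ on its support.

For removal, put $w=\sigma/b$ and pair $H\Psi=E_N\Psi$ with $Nw(x_N)\Psi$. The other $N-1$ electrons contribute at least $E_{N-1}\int w\rho$. Since $t\ge0$, the kinetic term of the last electron is at least $-\frac12\int|\nabla\sqrt w|^2\rho$. This is $o(1)$, because $|\nabla\sqrt w|^2\le C\sup|\partial^2w|\le CR^{-4}$. By Eq. (5), the potential terms of the last electron equal $\mu_N^{\rm el}\int w\rho+\int\sigma\phi+2Q[w(x)/d]$. Since $\int w\rho\to1$, Eq. (16) yields

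$$(1+o(1))(\mu_N-\mu_N^{\rm el})\ge\int\sigma\phi-C\sqrt{\rho_1}-o(1).\tag{17}$$

The remaining trial states have a random electron number $N+\kappa$ and depend on a center $a$ with probability density $p$. A subscript $a$ denotes translation to $a$, magnetic in the case of wave functions. A bar denotes the average over $a$ and $\kappa$. With $F_n=E_n-n\mu_N^{\rm el}$, the variational principle and Eq. (6) give $\overline{F_{N+\kappa}}-F_N\le\overline{J_a}-J$.

For insertion, choose $r$ with $\pi r^2\rho_1\le\frac12$. Let $\xi$ equal one for $|x|\le r/2$ and vanish for $|x|\ge r$. Thin $\Psi$ by $1-\xi_a$ and glue in one spin-up electron. Its orbital is centered at $a$ and is proportional to $e^{-B|x|^2/4}$ times a radial cutoff that is constant for $|x|\le r/4$ and vanishes for $|x|\ge r/2$.

The new electron has kinetic energy at most $C/r^2$. Its potential energy relative to $\mu_N^{\rm el}$ is at most the mean of $\phi$ in its orbital. By the IMS localization formula and $t\ge0$, the old kinetic energy rises on average by at most $C\rho_1+o(1)$. The old potential energy, relative to $\mu_N^{\rm el}\hat N$, changes by

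$$-\int\xi_ab\,\phi-2Q[\xi_a(x)/d]+\tfrac12\iint\xi_a(x)\xi_a(y)\,\rho^{(2)}/d .$$

By Eq. (16), the last two terms average to at most $C_r\rho_1+o(1)$. Smearing $p$ over a bounded distance changes it by $O(R^{-3/2})$ in $L^{4/3}$, which is negligible against $\|\phi\|_4=O(R)$. Choose $p=Z^{-1}\sigma/(1-b\int\xi)$, where the normalization satisfies $1\le Z\le1+2\pi r^2\rho_1$. Then

$$\overline{F_{N+\kappa}}-F_N\le Z^{-1}\int\sigma\phi+\frac C{r^2}+C_r\rho_1+o(1).\tag{18}$$

Here $\kappa\le1$ and $\overline{1-\kappa}\le\pi r^2\rho_1+o(1)$, while $\overline{\kappa^2}=O(1)$ by Eq. (11).

The fifth step is to insert or remove a patch of bulk gas. It combines Laughlin's flux insertion [12] with a transport argument of the kind used for classical Coulomb gases [13]. Fix $0<\delta\le\frac14$, $0<|h|\le\frac1{10}$, and a large $\lambda$ for which $Bh\lambda^2/2$ is an integer. Let $p(a)=R^{-2}p_1(a/R)$ be a smooth radial probability density supported in $|a|\le\delta R$. Put $\mathcal A=\pi h\lambda^2$.

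We construct states with $\overline\kappa=\mathcal A\int pb+o(1)$ and $\overline{\kappa^2}=O(1)$ such that

$$\overline{F_{N+\kappa}}-F_N\le\mathcal A\int pf(b)+C\delta^2|\mathcal A|\,\Big|\int\sigma\phi\Big|+C_\delta h^2\lambda^2+o(\lambda^2)\tag{19}$$

for a certain probe $\sigma$. The last term refers to $N\to\infty$ followed by $\lambda\to\infty$, at fixed $h$ and $\delta$.

Let $X(x)=\mathcal A\,\vartheta(|x|/\lambda)\,x/(2\pi|x|^2)$, where $\vartheta$ is smooth and nondecreasing, vanishes near zero, and equals one beyond $\frac14$. Let $\Phi^s$ be its flow and $\Phi=\Phi^1$. For $|x|\ge\lambda/2$,

$$\Phi(x)=x\sqrt{1+h\lambda^2/|x|^2}.$$

In that region $\Phi$ preserves area. It changes the vector potential by $Bh\lambda^2/2$ times the gradient of $\arg x$, which is a gauge transformation.

Now let $\xi$ be a radial cutoff of scale $\lambda$ that equals one for $|x|\le\lambda$ and vanishes for $|x|\ge\lambda_1=(1+h^2)\lambda$. Put $\chi=1-\xi$ and $\xi'=\xi\circ\Phi^{-1}$, so that $\int\xi'=\int\xi+\mathcal A$. Define

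$$(O\psi)(\Phi(x))=e^{-i(Bh\lambda^2/2)\arg x}\sqrt{\chi(x)}\,\psi(x).$$

Then $OO^*=1-\xi'$. Up to the thinning error, $O$ changes the kinetic energy to $\int\chi\,\tau_{G(x)}$, where $G(x)$ is the Jacobian matrix of $\Phi$.

Glue $\Psi$, using $O_a$, to a block of density $b(a)$ and profile $\xi_a'$. The value of $\overline\kappa$ follows from the weak convergence of $\rho$. The bound on $\overline{\kappa^2}$ follows from Eq. (7) with $v=1$ and Eq. (11). Define

$$K(x,y)=\frac{\chi(x)\chi(y)}{|\Phi(x)-\Phi(y)|}-\frac1d,\qquad \beta_a=(\chi_ab)\circ\Phi_a^{-1}+b(a)\xi_a'-b .$$

Equation (7) gives $J_a-J\le I_1+I_2+I_3$. Here $I_1$ is the energy (9) of the block. The term $I_2$ is $Q[K(x-a,y-a)]$ plus the change in kinetic energy of the old electrons. The last term is

$$I_3=\int\chi_a\,(U[\beta_a]\circ\Phi_a)(\rho-b)+D[\beta_a]+\int(\zeta\circ\Phi_a-\zeta)\rho .$$

By Eq. (9),

$$\overline{I_1}\le(\pi\lambda^2+\mathcal A)\int pf(b)+Ch^2\lambda^2+o(\lambda^2).\tag{20}$$

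To estimate $I_2$, we first show that the averaged kernel $\overline K$ has size $C\lambda^2/R^2$ at scale $\lambda$. In these size estimates $C$ may depend on $h$ and $\delta$. The displacement $Y(x)=\Phi(x)-x$ obeys $|\partial^\alpha Y|\le C\lambda^2(\lambda+|x|)^{-1-|\alpha|}$. Put $\tilde Y=\chi Y$, $\mathbf n=(x-y)/d$ and $\Delta=(Y(x)-Y(y))/d$. Then

$$\begin{aligned}d\cdot K={}&-\xi(x)-\xi(y)-\mathbf n\cdot\frac{\tilde Y(x)-\tilde Y(y)}d\\&+\xi(x)\xi(y)-\mathbf n\cdot\frac{\xi(x)\tilde Y(y)-\xi(y)\tilde Y(x)}d+\chi(x)\chi(y)\Big(\frac1{|\mathbf n+\Delta|}-1+\mathbf n\cdot\Delta\Big).\end{aligned}$$

After averaging, the first line gives a kernel of type $K'$, because

$$|\partial^\alpha(p*\xi)|\le C\lambda^2R^{-2-|\alpha|},\qquad |\partial^\alpha(p*\tilde Y)|\le C\lambda^2R^{-1-|\alpha|}.$$

For the second line, we show that the absolute value of each term, evaluated at $(x-a,y-a)$, has integral over $a$ at most $C\lambda^2(1+d/\lambda)^{-3/2}$. The first two terms are $O((1+d/\lambda)^{-2})$, and they vanish unless $x$ or $y$ is within $\lambda_1$ of $a$. The third is $O(|\Delta|^2)$, since $\Phi$ is bi-Lipschitz, and

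$$\int|\Delta|^2da\le C\lambda^4d^{-2}\log(1+d^2/\lambda^2).$$

The same bounds hold for derivatives multiplied by $\min(d,\lambda)^{|\alpha|}$. Indeed, the scaled derivatives of $\Delta$ are bounded, and they obey the same $L^2$ estimate because $\|\partial^\alpha Y\|_2\le C\lambda^{2-|\alpha|}$ for $|\alpha|\ge1$. Each derivative of the third term is bounded by products of two such factors. Since $p\le C/R^2$, the second line gives a kernel of type $K''$ with the stated size.

We compare $K$ with its local form $K^{\rm loc}=\chi(x)^2/|G(x)(x-y)|-1/d$. For $|x|\ge\lambda_1$ we have $G(x)=e^{s\Theta}$, where

$$\Theta=1-\frac{2xx^{\mathsf T}}{|x|^2},\qquad s=\frac{h\lambda^2}{2|x|^2}+O\Big(\frac{h^2\lambda^4}{|x|^4}\Big).\tag{21}$$

The traceless matrix $\Theta/|x|^2$ is the Jacobian of $x/|x|^2$. Integration by parts therefore shows that the entries of $R^2\,p*(1_{|x|\ge\lambda_1}\Theta/|x|^2)$ are weights. Expanding to first order in $s$, we see that $\overline{K^{\rm loc}}$ also has size $C\lambda^2/R^2$.

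For $d\le2L\le2\lambda$, Taylor's formula gives $|K-K^{\rm loc}|\le C\lambda^{-1}(1+|x|/\lambda)^{-3}$. By Eqs. (14) and (13),

$$\big|Q[\overline K-\overline{K^{\rm loc}}]\big|\le C_L\lambda+C\lambda^2\Sigma_L/N,$$

which is $o(\lambda^2)$ because $L$ is arbitrary. Writing $w(x)=p(x-x')$ and $G=G(x')$, we obtain

$$\overline{I_2}=\int dx'\left\{\chi(x')\int w\tau_G+\chi(x')^2\,Q\Big[\frac{w(x)}{|G(x-y)|}\Big]-\mathcal E_w(1)\right\}+o(\lambda^2).$$

For $|x'|\le\lambda$, the braces equal $-\int pf(b)+o(1)$ by Eq. (15). The annulus $\lambda<|x'|<\lambda_1$ has area $O(h^2\lambda^2)$, and there the braces are bounded by $C_\delta$. For $|x'|\ge\lambda_1$, expand using Eq. (21). The integrated linear term is a shear stress with weights of order $R^{-2}$, so it is $o(1)$ by Eq. (15). The remainder is at most $C_\delta h^2\lambda^4/|x'|^4$. Thus

$$\overline{I_2}\le-\pi\lambda^2\int pf(b)+C_\delta h^2\lambda^2+o(\lambda^2).\tag{22}$$

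In estimating $I_3$, constants may also depend on $\lambda$. Put $b_a^s=b\circ\Phi_a^{-s}$. Then $\beta_a=b_a^1-b$, apart from a term $O(1/R)$ supported in the core $|x-a|\le2\lambda$. The displacement is $O((1+|x-a|)^{-1})$. By Eq. (2), both $\beta_a$ and $b_a^s-b$ are therefore $O(1/R)$ in $L^\infty$ and $O(1)$ in $L^1$. Their $L^2$ norms are $O(R^{-1/2})$, and so are $\|U[\beta_a]\|_\infty$, $\|\nabla U[\beta_a]\|_2$ and $D[\beta_a]$.

For $\Xi=\rho-b$ or $\Xi=\nabla\phi$, Eq. (11) gives

$$\int p(a)\int\frac{|\Xi(x)|^2}{(1+|x-a|)^2}\,dx\,da\le C\log R .\tag{23}$$

Write $U[\beta_a]\circ\Phi_a-U[\beta_a]$ as an integral along the flow, and apply Cauchy–Schwarz with Eq. (23). This shows that the first term of $I_3$ equals $\int\beta_a\phi$, with average error $o(1)$. Next, $\partial_sb_a^s=-X_a\cdot\nabla b_a^s$ gives

$$\int(b_a^1-b+X_a\cdot\nabla b)\,\phi=\int_0^1ds\int(b_a^s-b)\,(X_a\cdot\nabla\phi+\phi\,\nabla\cdot X_a).$$

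The gradient term averages to $o(1)$ by Eq. (23). All terms supported in the core average to at most $CR^{-1}\|p\|_{4/3}\|\phi\|_4=o(1)$.

Finally, by the formula for $\nabla\zeta$, the function $\zeta\circ\Phi_a-\zeta-X_a\cdot\nabla\zeta$ is $O(R^{-2})$ within unit distance of the edge and $O(R^{-5/2})$ elsewhere. By Eq. (11), that strip holds $O(R^{3/2})$ electrons. Therefore

$$\overline{I_3}=-\int(\overline X\cdot\nabla b)\,\phi+\int(\overline X\cdot\nabla\zeta)\,\rho+o(1).$$

By Gauss's theorem, $\overline X=\mathcal A\,m(x)\,x/(2\pi|x|^2)$. Here $m$ is a weight with $0\le m\le1$, and $m=1$ for $|x|\ge2\delta R$. Equation (2) gives $-\overline X\cdot\nabla b=\mathcal A\rho_0m\omega$. Also $\int\omega\phi=\int U[\omega](\rho-b)=-R^{-1}\int\theta\rho$. Hence

$$\overline{I_3}=-\mathcal A\rho_0\int(1-m)\,\omega\phi-\frac{\mathcal A\rho_0}{2R}\int(\theta-\sin\theta\cos\theta)\,\rho+o(1).\tag{24}$$

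Since $\zeta\ge cR\theta^3$, the second term is $O(R^{-2}\int\zeta\rho)$, which is $o(1)$ by Eq. (13). The function $(1-m)\omega$ is a probe multiplied by a mass $O(\delta^2)$. Adding Eqs. (20), (22) and (24) proves Eq. (19).

The sixth step passes to individual addition energies. At fixed $\Omega$, let $\varepsilon_n=\mu_n-\mu_n^{\rm el}-e(\rho_0(n))$. Suppose that Eq. (3) fails, so that $|\varepsilon_N|\ge c$ along a sequence with $\rho_0\to\rho_*$.

If some $n$ with $|n-N|\le N^{3/4}$ has $|\varepsilon_n|>2|\varepsilon_N|$, replace $N$ by $n$ and repeat. Equation (4) gives $|\varepsilon_n|=O(N^{3/2})$, so this stops after $O(\log N)$ moves and leaves $\rho_*$ unchanged. We may thus assume that $M=|\varepsilon_N|\ge c$ and that $|\varepsilon_n|\le2M$ for $|n-N|\le N^{3/4}$. Along a subsequence, $\varepsilon_{N+j}/M\to z_j$ for every integer $j$, with $|z_0|=1$.

Let $\kappa$ be random with bounded second moment. The event $|\kappa|>N^{3/4}/2$ has probability $O(N^{-3/2})$. Since $F_n-F_N\ge-C(n+N)$, it contributes at least $-o(1)$ to $\overline{F_{N+\kappa}}-F_N$. Outside this event,

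$$F_{N+\kappa}-F_N=\kappa\,\big(e(\rho_*)+o(1)\big)+O(\kappa^2/R)+\sum_{j=1}^{\kappa}\varepsilon_{N+j},\tag{25}$$

where the sum means $-\sum_{j=\kappa+1}^{0}\varepsilon_{N+j}$ if $\kappa<0$.

Inserting this in Eq. (18) and using Eq. (17), we find for every probe that

$$\mu_{N+1}-\mu_N^{\rm el}-\eta M\le\int\sigma\phi\le\mu_N-\mu_N^{\rm el}+\eta M,\tag{26}$$

with $\eta=C(\sqrt{\rho_1}+r^{-2})+C_r\rho_1+o(1)$. Taking $\rho_1=2\rho_*$ and one admissible $r$ gives $|\int\sigma\phi|\le CM$ for large $N$, with $C$ independent of the probe.

Alternatively, take $r$ large and then place the probe near the edge, where $\rho_1$ is small. This makes $\eta$ arbitrarily small, so $z_1\le z_0$. The same argument at $N+j$ gives $z_{j+1}\le z_j$ for every $j$.

The bounded monotone sequence $z_j$ therefore has, at one of its two ends, a limit $z$ with $|z|\ge1$. Shift $N$ toward that end by an amount that diverges sufficiently slowly, keeping $M$ unchanged. Then $\varepsilon_{N+j}/M\to z$ for every fixed $j$. By uniform integrability, Eq. (25) gives

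$$\overline{F_{N+\kappa}}-F_N\ge\overline\kappa\,\big(e(\rho_*)+Mz\big)-o(M).$$

Compare this with Eq. (19), choosing $h$ with the sign of $z$. As $N\to\infty$, we have $\int pb=\rho_*+O(\delta^2)$ and $\int pf(b)=\rho_*e(\rho_*)+O(\delta^2)$, so the bulk energies cancel. Divide by $|\mathcal A|M$, and let $N\to\infty$ and then $\lambda\to\infty$. The result is

$$\rho_*|z|\le C\delta^2+C_\delta|h| .$$

Letting $h\to0$ and then $\delta\to0$ gives a contradiction. This completes the proof of Eq. (3).

We close with the consequences for spectroscopy. At fixed $N$ and $\Omega$, the density $\rho_0$ does not depend on the field. Up to a constant and a vanishing error, an addition line of a large dot is thus the bulk energy per electron at fixed density, as a function of $B$ and $E_Z$. This holds even though the dot contains every density between zero and $\rho_0$. Shell effects, edge reconstructions and individual level crossings contribute only to the $o(1)$ term. In particular $\mu_{N+1}-\mu_N\to0$, so the dot as a whole retains no charge gap.

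If the bulk chemical potential $f'$ jumps by $E_g$ at filling factor $\nu$, then $\rho_0\,de/d\rho_0=f'-e$ jumps by exactly $E_g$. The limiting spectrum has a cusp of this strength when the center of the dot reaches that filling, at

$$B=\frac{2\pi\rho_0}{\nu}=3\Big(\frac4{3\pi}\Big)^{2/3}\frac{\Omega^{4/3}N^{1/3}}\nu .\tag{27}$$

This confirms the $N^{1/3}/\nu$ law proposed in Ref. [2], with coefficient $1.694$ in place of the uniform-disk value $1.405$. For GaAs, in the units of that paper, $0.363$ becomes approximately $0.44$.

We have not proved that the bulk Coulomb gas has fractional gaps; Eq. (3) holds whether or not it does. The proof concerns the unprojected Hamiltonian (1), and it gives no rate of convergence. It therefore does not replace exact diagonalization for dots with only a few electrons.

---

[1] P. L. McEuen *et al.*, Phys. Rev. Lett. **66**, 1926 (1991); R. C. Ashoori *et al.*, Phys. Rev. Lett. **71**, 613 (1993).

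[2] S.-R. E. Yang, A. H. MacDonald and M. D. Johnson, Phys. Rev. Lett. **71**, 3194 (1993).

[3] P. L. McEuen *et al.*, Phys. Rev. B **45**, 11419 (1992); M. M. Fogler, E. I. Levin and B. I. Shklovskii, Phys. Rev. B **49**, 13767 (1994). These papers obtain the field dependence of the chemical potential from self-consistent electrostatic models.

[4] O. Heinonen, M. I. Lubin and M. D. Johnson, Phys. Rev. Lett. **75**, 4110 (1995).

[5] A. A. Koulakov and B. I. Shklovskii, arXiv:cond-mat/9705030. Their Appendix A obtains the classical analogue of Eq. (4) in the local density approximation.

[6] E. H. Lieb, J. P. Solovej and J. Yngvason, Phys. Rev. B **51**, 10646 (1995); see also arXiv:cond-mat/9404099.

[7] M. Petrache and S. Serfaty, J. Inst. Math. Jussieu **16**, 501 (2017).

[8] M. Lewin, E. H. Lieb and R. Seiringer, Pure Appl. Anal. **2**, 35 (2020). The thermodynamic limit of three-dimensional jellium is due to E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

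[9] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge, 2010); E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001).

[10] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986); C. Hainzl and R. Seiringer, Lett. Math. Phys. **61**, 75 (2002).

[11] M. Lewin, J. Funct. Anal. **260**, 3535 (2011), and references therein.

[12] R. B. Laughlin, Phys. Rev. B **23**, 5632 (1981); Phys. Rev. Lett. **50**, 1395 (1983).

[13] T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018). Equation (14) plays the role of the commutator estimates of that method, which are reviewed by M. Rosenzweig, arXiv:2603.02169.
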